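\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}
\allowdisplaybreaks[1]

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cyc}{\operatorname{cyc}}

\begin{document}

\title[Duality in the harmonic algebra]{Duality of multiple zeta values in the harmonic algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Several cases of the duality of multiple zeta values are known to follow from the derivation relations.
We prove that duality in general does not, even when the cyclic sum formula and the full harmonic product are added.
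It fails for the index $(3,k-6,3)$ in every odd weight $k\ge11$.
The proof constructs a family of solutions of these relations, of Fibonacci growth, by refactorizing a quadratic polynomial with noncommutative coefficients.
\end{abstract}

\maketitle

\section{Introduction}
Let $\A=\Q\langle x,y\rangle$ and $e_k=yx^{k-1}$.
A word $e_{k_1}\cdots e_{k_r}\in y\A x$ stands for the multiple zeta value
\[
 \zeta(k_1,\dots,k_r)=\sum_{0<n_1<\dots<n_r}n_1^{-k_1}\cdots n_r^{-k_r}.
\]
Duality says that $w$ and $\tau(w)$ have the same value, where $\tau$ reverses a word and exchanges $x$ and $y$.
Whether it follows from the regularized double shuffle relations of \cite{IKZ06} is a long-standing question (see \cite[Open problem 7.2]{Bac26} and \cite[\S7.2]{KM26}).
The cases obtained in \cite{Kaj06,KT18} were deduced from the derivation relations alone.
One may therefore hope to obtain all of duality from the derivation relations by allowing the harmonic product $\ast$, without the shuffle product of convergent values.
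As far as we know, this harmonic form of the question had not been decided.
We settle it in the negative.
The original question, in which the shuffle product is also allowed, is not settled here (see Remark \ref{shuffle}).

For $n\ge1$, let $\partial_n$ be the derivation of $\A$ with $\partial_n(x)=-\partial_n(y)=y(x+y)^{n-1}x$.
For a word $w$ containing both letters, put
\[
 \cyc(w)=\sum_{w=w_1xw_2}yw_2w_1x-\sum_{w=w_1yw_2}yw_2w_1x.
\]
The elements $\partial_n(w)$ with $w\in y\A x$ are the derivation relations \cite{IKZ06}, the case $n=1$ being Hoffman's relation.
The elements $\cyc(w)$ give the cyclic sum formula \cite{HO03}.
We denote by $\R$ the subspace of $y\A x$ spanned by these two families and by \emph{all} products $v\ast w$ with $v,w\in y\A x$.
It contains the ideal of $(\Q+y\A x,\ast)$ generated by the two families.

We begin by producing linear forms that vanish on $\R$.
Let $\langle\ ,\ \rangle$ be the pairing on $\A$ for which the words are orthonormal.
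Let $\fL$ be the free Lie algebra over $\Q$ on $f_2,f_3,\dots$, where $f_k$ has weight $k$, and let $d$ be its derivation with
\[
 d(f_2)=0,\qquad d(f_k)=(k-1)f_{k-1}\quad(k\ge3).
\]
In Section 3 we define a linear map $h\mapsto\psi_h$ from $\fL$ to $\A$ which sends weight $k$ to degree $k$.
\begin{thm}\label{main1}
 If $h\in\fL$ is homogeneous of weight at least $3$ and $d(h)=0$, then
 \[
  \langle\psi_h,\R\rangle=0.
 \]
\end{thm}

The next theorem counts these forms.
For $k\ge2$, the weight $k$ part of $\fL$ has dimension
$\ell_k=\frac1k\sum_{m\mid k}\mu(k/m)L_m$,
where $L_1=1,L_2=3,L_3=4,\dots$ are the Lucas numbers.
\begin{thm}\label{main2}
 For $k\ge3$, the degree $k$ part of $y\A x/\R$ has dimension at least
 \[
  \ell_k-\ell_{k-1}\sim\frac1k\biggl(\frac{1+\sqrt5}{2}\biggr)^{k-2}.
 \]
\end{thm}

Our main result is that some of the forms $\psi_h$ violate duality.
\begin{thm}\label{main3}
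 For every odd integer $k\ge11$, we have
 \[
  e_3e_{k-6}e_3-\tau(e_3e_{k-6}e_3)\notin\R.
 \]
\end{thm}
\noindent
For example, $\zeta(3,5,3)=\zeta(1,2,1,1,1,2,1,2)$ does not follow from the harmonic product, the derivation relations and the cyclic sum formula, even modulo products.
Duality is contained in each of the three families below, so we get
\begin{cor}
 In every odd weight $k\ge11$, the space $\R$ contains neither all of Ohno's relations \cite{Ohn99}, nor the linear part of Kawashima's relations \cite{Kaw09}, nor all the Drop~$1$ relations \cite{HMSW25}.
\end{cor}

The construction uses Racinet's twisted operators \cite{Rac02} together with the refactorization of matrix polynomials, a device from integrable systems (see \cite{Bor04,GV04}).
The closest earlier work we know is that of Hirose, Maesaka, Seki and Watanabe \cite{HMSW25}.
Their modified harmonic sums span spaces of Fibonacci dimension and satisfy duality and a restricted harmonic product formula.
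Their recursion was the model for the operator $\hT$ below, although the proofs of our theorems use none of their results.

Section 2 collects what we need on the harmonic coproduct and on Racinet's operators.
The three theorems are then proved in Sections 3, 4 and 5.

\section{Preliminaries}
Throughout, we put $c=x-y$.
The letters $u$ and $s$ denote central variables, and a prime on a series in $u$ denotes $d/du$.

\subsection{The harmonic coproduct}
The algebra $\A^1=\Q+y\A$ is freely generated by $e_1,e_2,\dots$.
Its harmonic product \cite{Hof97} is given by $1\ast w=w\ast1=w$ and
\[
 e_kv\ast e_lw=e_k(v\ast e_lw)+e_l(e_kv\ast w)+e_{k+l}(v\ast w).
\]
The transpose of $\ast$ is the algebra homomorphism $\Delta\colon\A^1\to\A^1\otimes\A^1$ with
\[
 \Delta(e_k)=\sum_{i+j=k}e_i\otimes e_j,\qquad e_0=1.
\]
Thus $1+\sum_{k\ge1}e_kt^k$ is group-like for a central variable $t$, and a primitive element is orthogonal to $v\ast w$ for all $v,w\in y\A$.
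Let $\pi\colon\A\to\A^1$ be the projection with kernel $x\A$.

Let $D_x$ and $D_y$ be the derivations of $\A$ with $D_x(x)=D_y(y)=1$ and $D_x(y)=D_y(x)=0$.
If $\sh$ denotes the shuffle product, then
\begin{equation}\label{Dy}
 m!\,\langle\psi,y^m\sh w\rangle=\langle D_y^m\psi,w\rangle\qquad(\psi,w\in\A).
\end{equation}
We quote one identity, with words read in the order opposite to that of the original.
\begin{lem}[\cite{IKZ06}]\label{IKZ}
 Put $\Theta=\exp\bigl(\sum_{n\ge1}(-u)^n\partial_n/n\bigr)$.
 For $w\in\A^1$, we have
 \[
  (1-uy)^{-1}\ast w=(1-uy)^{-1}\sh\Theta(w).
 \]
\end{lem}

\subsection{Twisted operators}
For $p\in\A$, let $\delta_p$ be the derivation with $\delta_p(x)=[x,p]$ and $\delta_p(y)=0$.
As in \cite{Rac02}, we consider the operator
\[
 S_p(w)=pw+\delta_p(w).
\]
We do not assume that $p$ is a Lie polynomial.
If $\bar\delta_p$ is the derivation with $\bar\delta_p(x)=0$ and $\bar\delta_p(y)=[p,y]$, then $\bar\delta_p=\delta_p+[p,\,\cdot\,]$, so that
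\begin{equation}\label{other}
 S_p(w)=wp+\bar\delta_p(w).
\end{equation}
We call $S_p$ \emph{special} if $\delta_p(c)=[x,p]$ belongs to $[c,\A]$.
\begin{lem}\label{Sp}
 The following hold.
 \begin{enumerate}
  \item A linear operator $S$ on $\A$ equals $S_{S(1)}$ if and only if it commutes with left multiplication by $x$ and satisfies $S(vw)=S(v)w+v\delta(w)$ for some derivation $\delta$ with $\delta(y)=0$. In that case $\delta=\delta_{S(1)}$.
  \item The operators $S_p$ form a Lie algebra, and the special ones form a subalgebra.
  \item The operators $S_{x^n}$ and $S_{y^n}$ are central in this Lie algebra.
 \end{enumerate}
\end{lem}
\begin{proof}
 The conditions in (1) clearly hold for $S_p$.
 Conversely, they give $S(w)=pw+\delta(w)$ with $p=S(1)$, and $S(x)=xp$ gives $\delta(x)=[x,p]$.
 These conditions are preserved by commutators.
 If $\delta_i(c)=[c,a_i]$ for $i=1,2$, then $[\delta_1,\delta_2](c)=[c,[a_1,a_2]+\delta_1a_2-\delta_2a_1]$, which proves (2).
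 Finally, $S_{x^n}$ is left multiplication by $x^n$ and $S_{y^n}$ is right multiplication by $y^n$, so (3) follows from (1).
\end{proof}

\section{Proof of Theorem \ref{main1}}
We first give a criterion for a polynomial to be orthogonal to $\R$.
Its third condition is the one established for the double shuffle Lie algebra in \cite{EF25,Sch25,Ren26}.
\begin{prop}\label{criterion}
 Let $\psi\in\A$ be homogeneous of degree $k\ge3$, and suppose that each of its words contains $y$ at least twice.
 Assume that
 \begin{enumerate}
  \item $D_x\psi=D_y\psi=0$,
  \item $\pi(\psi)$ is primitive,
  \item $[x,\psi]=[c,\eta]$ for some $\eta\in\A$.
 \end{enumerate}
 Then $\langle\psi,\R\rangle=0$.
\end{prop}
\begin{proof}
 By (2), $\psi$ is orthogonal to $v\ast w$ for all $v,w\in y\A$.

 Let $w\in y\A x$.
 Pairing Lemma \ref{IKZ} with $\psi$ and using \eqref{Dy}, we get $\langle\psi,(\Theta-\id)(w)\rangle=0$.
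 The operator $\Theta$ preserves $(y\A x)[[u]]$, and $\log\Theta$ is a power series in $\Theta-\id$ without constant term.
 Hence $\langle\psi,\partial_n(w)\rangle=0$ for all $n$.

 It remains to treat the cyclic sum formula.
 Write $\psi=\sum_{a,b\in\{x,y\}}a\psi^{ab}b$, and let $|w|$ be the class of $w$ modulo the linear span of commutators.
 The number $\langle\psi,\cyc(w)\rangle$ is the sum of the coefficients in $c\psi^{yx}$ of all rotations of $w$.
 So it suffices to prove $|c\psi^{yx}|=0$.

 Let $\lambda_1$ and $\lambda_2$ be the linear maps which delete the first and the last letter of a word, respectively.
 Note that $\lambda_1(cw)=\lambda_2(wc)=0$.
 We may take $\eta$ homogeneous of degree $k$, and (3) says that
 \[
  H:=x\psi-c\eta=\psi x-\eta c.
 \]
 Thus $\lambda_1H=\lambda_2H=\psi$, and so $\lambda_1\psi=\lambda_2\psi$.
 Taking classes gives
 \begin{equation}\label{ends}
  |c\psi^{yx}|=|c\psi^{xy}|.
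 \end{equation}
 The two expressions for $H$ also show that $H$ is invariant under rotation of words.
 With $D=D_x+D_y$, it follows that $|DH|=(k+1)|\lambda_1H|=(k+1)|\psi|$.
 On the other hand, $DH=\psi-cD\eta$ by (1).
 Applying $D$ to (3) gives $[c,D\eta]=0$, so $D\eta\in\Q c^{k-1}$.
 Hence $|\psi|\in\Q|c^k|$, and setting $y=0$ shows that $|\psi|=0$.

 Next, define a linear map $Y$ on $\A$ by $Y(1)=0$ and
 \[
  Y(a_1\cdots a_n)=\sum_{i<n,\ a_i=y}a_1\cdots a_ia_{i+2}\cdots a_n
  +\begin{cases}a_1\cdots a_{n-1}&(a_n=y),\\0&(a_n=x).\end{cases}
 \]
 It commutes with left multiplication by $x$.
 On $\A^1$ it is the derivation $e_j\mapsto e_{j-1}$, which equals $(\id\otimes\langle\,\cdot\,,y\rangle)\Delta$.
 Write $\psi=\sum_jx^j\psi_j$ with $\psi_j\in\A^1$.
 Then $\psi_0=\pi(\psi)$, and (1) gives $(j+1)\psi_{j+1}=-D_x\psi_j$.
 Since $D_x(e_j)=(j-1)e_{j-1}$, the map $D_x$ is a coderivation of $\A^1$, so every $\psi_j$ is primitive.
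 Therefore $Y\psi_j=\langle\psi_j,y\rangle=0$, and $Y\psi=0$.

 Let $\bar Y$ act on cyclic words of length $k$ by summing, over all occurrences of $y$, the deletion of the next letter.
 For letters $a,b$, the difference $|Y(avb)|-\bar Y|avb|$ is $|av|-|vy|$ if $b=y$, and is $0$ otherwise.
 Consequently
 \[
  0=|Y\psi|-\bar Y|\psi|=|c\psi^{xy}|,
 \]
 and \eqref{ends} gives the claim.
\end{proof}

We now construct $\psi_h$.
By iteration, there is a unique $\varphi\in1+u\A[[u]]$ such that
\begin{equation}\label{phi}
 \varphi=1-uc-uX,\qquad\text{where }X=\varphi^{-1}x\varphi.
\end{equation}
Let $T$ be the continuous $\Q[[u]]$-algebra automorphism of $\A[[u]]$ with $T(x)=X$ and $T(y)=y$.
We put
\[
 C=T(c)=X-y,\qquad \hT(w)=\varphi\,T(w),
\]
and define operators $t_k$ on $\A$ by
\[
 E:=\hT^{-1}\hT'=\sum_{k\ge1}k\,t_ku^{k-1}.
\]
The operator $t_k$ raises the degree by $k$.
For $h\in\fL$, let $h(t)$ be the operator obtained by substituting $t_k$ for $f_k$, and set
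\[
 \psi_h=h(t)(1).
\]

\begin{lem}\label{pencil}
 We have $\varphi=1-ux-uC$ and $C=\varphi c\varphi^{-1}$. Moreover,
 \begin{align*}
  (s-x)(1-us-uc)&=(1-us-uC)(s-X),\\
  (1-us-ux)(s-c)&=(s-C)(1-us-uX).
 \end{align*}
\end{lem}
\begin{proof}
 The first formula holds because $x+C=X+c$.
 Together with $x\varphi=\varphi X$, it gives
 \[
  uC\varphi=(1-\varphi-ux)\varphi=\varphi(1-\varphi-uX)=u\varphi c.
 \]
 In the two displayed identities of the lemma, the coefficients of $s^2$ agree trivially, and those of $s$ agree because $x-c=X-C$.
 The constant terms agree because
 \begin{gather*}
  (1-uC)X=(\varphi+ux)X=x(\varphi+uX)=x(1-uc),\\
  (1-ux)c=(\varphi+uC)c=C(\varphi+uc)=C(1-uX).\qedhere
 \end{gather*}
\end{proof}

\begin{lem}\label{special}
 Each $t_k$ is a special operator of the form $S_p$, and $t_1=S_{y-2x}$ is central.
\end{lem}
\begin{proof}
 Since $\varphi X=x\varphi$, the operators $\hT$ and $E$ commute with left multiplication by $x$.
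 Differentiating $\hT(vw)=\hT(v)T(w)$ gives $E(vw)=E(v)w+v\delta(w)$, where $\delta=T^{-1}T'$ is a derivation with $\delta(y)=0$.
 From $T(c)=\varphi c\varphi^{-1}$ we get $\delta(c)=[T^{-1}(\varphi'\varphi^{-1}),c]$.
 Finally, $\varphi=1+u(y-2x)+O(u^2)$.
 The assertions now follow from Lemma \ref{Sp}.
\end{proof}

In particular, $\hT$ and the $t_k$ act on $\A/x\A$, with scalars extended for $\hT$.
We identify this quotient with $\A^1$ through $\pi$.
The following proposition is the main step.
\begin{prop}\label{coder}
 Each $t_k$ acts on $(\A^1,\Delta)$ as a coderivation.
\end{prop}
\begin{proof}
 In the ring $\A((s^{-1}))[[u]]$, consider the group-like series
 \begin{align*}
  g_-&=(s-c)(s-x)^{-1}=1+\sum_{k\ge1}e_ks^{-k},\\
  g_+&=(1-us-uc)(1-us-ux)^{-1}=1+\sum_{k\ge1}e_k\Bigl(\frac{u}{1-us}\Bigr)^k.
 \end{align*}
 By Lemma \ref{pencil},
 \begin{align*}
  g_+^{-1}g_-
  &=(1-us-ux)(s-c)\,\bigl((s-x)(1-us-uc)\bigr)^{-1}\\
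  &=(s-C)(1-us-uX)\,\bigl((1-us-uC)(s-X)\bigr)^{-1}
  =T(g_-)\,T(g_+)^{-1}.
 \end{align*}
 Put $G_\pm=T(g_\pm)$. These series have coefficients in $\A^1$, because $T(y)=y$.
 As $G_-G_+^{-1}$ is group-like, we have
 \[
  \Delta(G_-)^{-1}(G_-\otimes G_-)=\Delta(G_+)^{-1}(G_+\otimes G_+).
 \]
 With $B=\A^1\otimes\A^1$, the left side lies in $1+s^{-1}B[[s^{-1}]][[u]]$ and the right side lies in $1+uB[s][[u]]$.
 Both sides are therefore $1$, so $G_-$ and $G_+$ are group-like.
 For $G_-$, this says that $\Delta T=(T\otimes T)\Delta$ on the generators $e_k$, and hence on $\A^1$.

 Modulo the right ideal $x\A[[u]]$, we have
 \[
  \varphi\equiv(1-ux)^{-1}\varphi=\varphi(1-uX)^{-1}\equiv(1-uC)(1-uX)^{-1}=G_+|_{s=0}.
 \]
 Hence $\pi(\varphi)=G_+|_{s=0}$ is group-like.
 The action of $\hT$ on the quotient is $w\mapsto\pi(\varphi)T(w)$, and so it satisfies $\Delta\hT=(\hT\otimes\hT)\Delta$.
 Differentiating in $u$ gives $\Delta E=(E\otimes\id+\id\otimes E)\Delta$.
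\end{proof}

\begin{lem}\label{transl}
 Let $D=\alpha D_x+\beta D_y$ with $\alpha,\beta\in\Q$, and put $\nu=\beta-2\alpha$.
 For $k\ge2$, we have
 \[
  [D,t_k]=-\nu(k-1)t_{k-1}.
 \]
\end{lem}
\begin{proof}
 Consider the derivation $\nabla=D+\nu u^2\,d/du$, and put $\omega=\varphi^{-1}\nabla\varphi-\nu u$.
 Then $\nabla X=\alpha+[X,\omega]$.
 Applying $\nabla$ to $u^{-1}\varphi=u^{-1}-c-X$, we get
 \[
  u^{-1}\varphi\omega=-\nu-(\alpha-\beta)-\alpha-[X,\omega]=-[X,\omega].
 \]
 Comparing orders in $u$ shows that $\omega=0$.
 Thus $\nabla\varphi=\nu u\varphi$ and $\nabla X=\alpha$, and so $\nabla(T(w))=T(Dw)$ for $w\in\A$.
 It follows that $D\hT+\nu u^2\hT'=\nu u\hT+\hT D$, that is,
 \[
  \hT^{-1}D\hT=D+\nu u-\nu u^2E.
 \]
 The derivative of the left side is $[\hT^{-1}D\hT,E]=[D,E]$.
 Hence $[D,E]=\nu-\nu(u^2E)'$, and the lemma follows by comparing coefficients.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
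 We check the hypotheses of Proposition \ref{criterion} for $\psi_h$.
 The derivation $d$ preserves the length of Lie monomials, and $d(f_k)\ne0$ for $k\ge3$.
 Hence $h$ has no term of length one.
 Up to a multiple of the central operator $S_{x^k}$, each $t_k$ raises the degree in $y$ by at least one.
 So each word of $\psi_h$ contains $y$ at least twice.

 Since $t_1$ is central, Lemma \ref{transl} gives $[D,h(t)]=-\nu\,(dh)(t)=0$.
 Evaluating at $1$ proves (1).
 By Proposition \ref{coder}, $h(t)$ acts on $\A^1$ as a coderivation, so it sends $1$ to a primitive element.
 This is (2).
 By Lemmas \ref{Sp} and \ref{special}, $h(t)=S_{\psi_h}$ is special, which is (3).
\end{proof}

\section{Proof of Theorem \ref{main2}}
We regard $\fL$ as a subspace of $\Q\langle f_2,f_3,\dots\rangle$, and write $h_{k_1,\dots,k_r}$ for the coefficient of $f_{k_1}\cdots f_{k_r}$ in $h$.
These coefficients can be recovered from $\psi_h$ by setting $x^2=0$.
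\begin{prop}\label{dualside}
 Let $h\in\fL$ have weight $k$ and no term of length less than $r$, where $r\ge2$.
 For $k_1,\dots,k_r\ge2$, we have
 \[
  \langle\psi_h,\,y^{k_1-1}x\cdots y^{k_r-1}x\rangle=(-1)^kh_{k_1,\dots,k_r}.
 \]
\end{prop}
\begin{proof}
 Since $X$ is conjugate to $x$, the operators $T$ and $\hT$ preserve the two-sided ideal generated by $x^2$.
 We work modulo this ideal, and put $M=1+uy$.
 The identity $(1-uC)X=x(1-uc)$ reads
 \[
  MX-uX^2=xM-ux^2.
 \]
 It determines $X$ recursively in $u$, and $M^{-1}xM$ solves it in the quotient.
 Hence $T(w)=M^{-1}wM$ and $\varphi=M-ux-uM^{-1}xM$ there.
 Thus $\hT(w)=\gamma wM$ with
 \[
  \gamma=1-u(xM^{-1}+M^{-1}x)=1+\sum_{j\ge1}(-u)^j(xy^{j-1}+y^{j-1}x).
 \]
 Write $\gamma^{-1}\gamma'=\sum_{j\ge1}j\gamma_ju^{j-1}$.
 Then $t_j$ is the sum of left multiplication by $\gamma_j$ and right multiplication by a multiple of $y^j$.
 The right multiplications drop out of commutators, so $\psi_h=h(\gamma_2,\gamma_3,\dots)$ in the quotient.

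 Now $\gamma_j=(-1)^j(xy^{j-1}+y^{j-1}x)$ up to terms of degree at least two in $x$.
 For $j_1,\dots,j_r\ge2$, the only word in $\prod_{i=1}^r(xy^{j_i-1}+y^{j_i-1}x)$ which begins with $y$ and does not contain $x^2$ is $y^{j_1-1}x\cdots y^{j_r-1}x$.
 The formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
 The kernel of $d$ in weight $k$ has dimension at least $\ell_k-\ell_{k-1}$.
 By Theorem \ref{main1}, each $h$ in this kernel defines a linear form on $y\A x/\R$.
 If $h\ne0$, then Proposition \ref{dualside}, applied with the least length $r$ occurring in $h$, shows that this form is nonzero.
 The asymptotic formula follows from the expression for $\ell_k$.
\end{proof}

\section{Proof of Theorem \ref{main3}}
Proposition \ref{dualside} gives the value of $\psi_h$ on $\tau(e_3e_{k-6}e_3)$.
To find its value on $e_3e_{k-6}e_3$, we compute the part of $\psi_h$ of lowest degree in $y$.
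We represent the word $x^{a_0}yx^{a_1}\cdots yx^{a_r}$ by the commutative monomial $x_0^{a_0}x_1^{a_1}\cdots x_r^{a_r}$.
\begin{lem}\label{depthone}
 The part $p_j$ of $t_j(1)$ of degree one in $y$ is represented by $(x_0+x_1)^{j-1}$.
\end{lem}
\begin{proof}
 At $y=0$ we have $\varphi=1-2ux$.
 Write $\varphi=(1-2ux)(1+p+\cdots)$, where $p$ is linear in $y$ and the omitted terms have higher degree in $y$.
 The part of \eqref{phi} that is linear in $y$ reads $(1-2ux)p=uy-u[x,p]$, that is,
 \[
  p-u(xp+px)=uy.
 \]
 So $p$ is represented by $\sum_{j\ge1}u^j(x_0+x_1)^{j-1}$.
 Put $\hT_0(w)=(1-2ux)^{-1}\hT(w)$.
 Then $\hT_0-\id$ raises the degree in $y$, and $\hT_0^{-1}\hT_0'$ differs from $E$ by left multiplication by a series in $x$.
 Hence the part of $E(1)$ that is linear in $y$ is $p'$.
\end{proof}

Let $P(z)=z^{j-1}$.
By \eqref{other}, the operator $S_{p_j}$ sends $F(x_0,\dots,x_r)$ to
\begin{equation}\label{action}
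 \begin{split}
 &P(x_r+x_{r+1})F(x_0,\dots,x_r)\\
 &\quad+\sum_{i=1}^r\bigl(P(x_{i-1}+x_i)-P(x_i+x_{i+1})\bigr)F(x_0,\dots,x_{i-1},x_{i+1},\dots,x_{r+1}).
 \end{split}
\end{equation}

Fix an odd integer $k\ge11$, and put $m=k-9$, which is even and at least $2$.
Define
\begin{gather*}
 q(a,b)=a^2b^2(a-b)^2\bigl(a^m+b^m-2(a-b)^m\bigr),\\
 Q(z_1,z_2,z_3)=q(z_1-z_2,z_3-z_2)=\sum_{k_1,k_2,k_3\ge1}Q_{k_1,k_2,k_3}z_1^{k_1-1}z_2^{k_2-1}z_3^{k_3-1}.
\end{gather*}
We have $q(a,b)=q(b,a)=q(-a,-b)$.
The polynomial $Q$ is the symmetric polynomial $\prod_{i<j}(z_i-z_j)^2$ times $(z_1-z_2)^m+(z_2-z_3)^m-2(z_1-z_3)^m$.
Hence
\begin{equation}\label{Lie}
 Q(z_1,z_2,z_3)=Q(z_3,z_2,z_1),\qquad
 Q(z_1,z_2,z_3)+Q(z_2,z_1,z_3)=-Q(z_2,z_3,z_1).
\end{equation}
After adjoining a letter $f_1$, these relations give
\[
 \sum Q_{k_1,k_2,k_3}f_{k_1}f_{k_2}f_{k_3}=\frac13\sum Q_{k_1,k_2,k_3}[[f_{k_1},f_{k_2}],f_{k_3}].
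\]
Let $h\in\fL$ be obtained from this Lie element by setting $f_1=0$.
It has weight $k$.
The derivation $d$ is induced by $\sum_i\partial/\partial z_i$, which kills $Q$, so $d(h)=0$.

\begin{lem}\label{depththree}
 For $k_1,k_2,k_3\ge2$, the number $\langle\psi_h,e_{k_1}e_{k_2}e_{k_3}\rangle$ is the coefficient of $x_1^{k_1-1}x_2^{k_2-1}x_3^{k_3-1}$ in
 \[
  Q(x_1,x_2,x_3)+2q(x_2,x_3-x_1)+2q(x_2,x_1-x_3)-2q(x_1-x_2,x_3)-2q(x_1,x_3-x_2).
 \]
\end{lem}
\begin{proof}
 The operators $t_1$ and $S_{x^j}$ are central.
 Therefore the part of $\psi_h$ of degree three in $y$ is
 $\sum_{k_1,k_2,k_3\ge1}Q_{k_1,k_2,k_3}S_{p_{k_1}}S_{p_{k_2}}S_{p_{k_3}}(1)$.
 Write $ij$ for $x_i+x_j$.
 By three applications of \eqref{action}, this part is represented by
 \begin{align*}
  &Q(23,12,01)+Q(23,01,02)-\underline{Q(23,12,02)}\\
  &+Q(01,23,02)+Q(01,02,03)-Q(01,23,03)\\
  &-\underline{Q(12,23,02)}-Q(12,02,03)+Q(12,23,03)\\
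  &+\underline{Q(12,13,01)}+Q(12,01,03)-Q(12,13,03)\\
  &-Q(23,13,01)-Q(23,01,03)+\underline{Q(23,13,03)}.
 \end{align*}
 We set $x_0=0$ and keep only the monomials divisible by $x_1x_2x_3$.
 Since $Q$ is invariant under translation, each underlined term is independent of one of $x_1,x_2,x_3$, and can be dropped.
 By \eqref{Lie},
 \begin{align*}
  Q(23,01,02)+Q(01,23,02)&=-Q(01,02,23),\\
  -Q(23,01,03)-Q(01,23,03)&=Q(01,03,23).
 \end{align*}
 The nine terms that remain are $Q(01,02,03)=Q(x_1,x_2,x_3)$ and
 \begin{align*}
  Q(12,01,03)+Q(12,23,03)&=2q(x_2,x_3-x_1),\\
  Q(23,12,01)+Q(01,03,23)&=2q(x_2,x_1-x_3),\\
  -Q(01,02,23)-Q(23,13,01)&=-2q(x_1-x_2,x_3),\\
  -Q(12,02,03)-Q(12,13,03)&=-2q(x_1,x_3-x_2).\qedhere
 \end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
 Put $w=e_3e_{k-6}e_3$, so that $\tau(w)=y^2xy^{k-7}xy^2x$.
 By homogeneity, we may set $x_2=1$ in Lemma \ref{depththree} and take the coefficient of $x_1^2x_3^2$.
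 Let $\epsilon=1$ if $m=2$, and $\epsilon=0$ otherwise.

 First, $Q(x_1,1,x_3)$ equals
 \[
  (x_1-x_3)^2(1-x_1)^2(1-x_3)^2\bigl((1-x_1)^m+(1-x_3)^m-2(x_1-x_3)^m\bigr).
 \]
 Its coefficient of $x_1^2x_3^2$ is
 \[
  Q_{3,k-6,3}=2\binom{m+2}{2}+2-8(m+2)-12\epsilon=m^2-5m-12-12\epsilon.
 \]
 Next, write $q(1,b)=\sum_jq_jb^j$.
 From $q(1,b)=b^2\bigl((1+b^m)(1-b)^2-2(1-b)^{m+2}\bigr)$ we get
 \[
  q_2=-1,\qquad q_4=-(m^2+3m+1)+\epsilon.
 \]
 The coefficient of $x_1^2x_3^2$ is $6q_4$ in each of $q(1,\pm(x_3-x_1))$.
 It is $\binom{m+4}{2}q_2$ in each of $q(x_1-1,x_3)$ and $q(x_1,x_3-1)$.
 Hence
 \[
  \langle\psi_h,w\rangle=Q_{3,k-6,3}+24q_4+2(m+4)(m+3).
 \]
 As $k$ is odd, Proposition \ref{dualside} gives $\langle\psi_h,\tau(w)\rangle=-Q_{3,k-6,3}$.
 Therefore
 \begin{align*}
  \langle\psi_h,w-\tau(w)\rangle
  &=2(m^2-5m-12)-24(m^2+3m+1)+2(m+4)(m+3)\\
  &=-4(m+3)(5m+2)\ne0.
 \end{align*}
 Since $\langle\psi_h,\R\rangle=0$ by Theorem \ref{main1}, we conclude that $w-\tau(w)\notin\R$.
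\end{proof}

\begin{rem}\label{shuffle}
 The polynomials $\psi_h$ need not be Lie polynomials.
 For $h=[f_2,f_3]$, formula \eqref{action} gives the values $0,1,-1$ on $e_1e_4,e_2e_3,e_3e_2$, so that $\langle\psi_h,e_2\sh e_3\rangle=2$.
 Thus Theorem \ref{main3} gives no counterexample to the deduction of duality from all the regularized double shuffle relations.
 It shows that any such deduction must use the shuffle product beyond the derivation relations and the cyclic sum formula, already for indices of depth three.
\end{rem}

\begin{thebibliography}{99}
\bibitem{Bac26} H. Bachmann, \emph{Multiple zeta values}, arXiv:2608.02230.
\bibitem{Bor04} A. Borodin, \emph{Isomonodromy transformations of linear systems of difference equations}, Ann. of Math. (2) \textbf{160} (2004), 1141--1182.
\bibitem{EF25} B. Enriquez and H. Furusho, \emph{Double shuffle Lie algebra and special derivations}, preprint, 2025.
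\bibitem{GV04} V. M. Goncharenko and A. P. Veselov, \emph{Yang--Baxter maps and matrix solitons}, in New Trends in Integrability and Partial Solvability, Kluwer, 2004.
\bibitem{HMSW25} M. Hirose, T. Maesaka, S. Seki and T. Watanabe, \emph{The $\mathbb{Z}$-module of multiple zeta values is generated by ones for indices without ones}, arXiv:2505.07221.
\bibitem{Hof97} M. E. Hoffman, \emph{The algebra of multiple harmonic series}, J. Algebra \textbf{194} (1997), 477--495.
\bibitem{HO03} M. E. Hoffman and Y. Ohno, \emph{Relations of multiple zeta values and their algebraic expression}, J. Algebra \textbf{262} (2003), 332--347.
\bibitem{IKZ06} K. Ihara, M. Kaneko and D. Zagier, \emph{Derivation and double shuffle relations for multiple zeta values}, Compos. Math. \textbf{142} (2006), 307--338.
\bibitem{Kaj06} J. Kajikawa, \emph{Duality and double shuffle relations of multiple zeta values}, J. Number Theory \textbf{121} (2006), 1--6.
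\bibitem{KM26} H. Kawamura and T. Maesaka, \emph{Kashiwara--Vergne relation for multiple zeta values}, arXiv:2611.37319.
\bibitem{KT18} N. Kawasaki and T. Tanaka, \emph{On the duality and the derivation relations for multiple zeta values}, Ramanujan J. \textbf{47} (2018).
\bibitem{Kaw09} G. Kawashima, \emph{A class of relations among multiple zeta values}, J. Number Theory \textbf{129} (2009), 755--788.
\bibitem{Ohn99} Y. Ohno, \emph{A generalization of the duality and sum formulas on the multiple zeta values}, J. Number Theory \textbf{74} (1999), 39--43.
\bibitem{Rac02} G. Racinet, \emph{Doubles m\'elanges des polylogarithmes multiples aux racines de l'unit\'e}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{95} (2002), 185--231.
\bibitem{Ren26} M. Ren, \emph{Double shuffle relations and double antipodes}, arXiv:2607.28163.
\bibitem{Sch25} L. Schneps, \emph{The double shuffle Lie algebra injects into the Kashiwara--Vergne Lie algebra}, preprint, 2025.
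\end{thebibliography}

\end{document}
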